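\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}[2]{G_{#1,#2}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\alphac}[1]{\alpha_c^{#1}}
\newcommand{\chic}[1]{\chi_c^{#1}}

\title{A short proof for the component chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit vertex colourings of the binomial random graph $G_{n,p}$ in which
every monochromatic component has at most $t$ vertices. For fixed $p$ and $t$
asymptotic to a multiple of $\log n$, Broutin and Kang determined the least
number of colours to first order. We give a short proof of their theorem. It
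rests on the fact that deleting a vertex from a complete multipartite graph
cannot raise its $2$-density, which reduces the second moment estimate to one
geometric series. Janson's inequality is the only result quoted. The same
argument gives the average class size of an optimal colouring to within
$O(\log\log n)$ whenever $t=O(\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph and $t$ a positive integer. Call $S\subseteq V(G)$ a
{\it $t$-component set} if no component of $G[S]$ has more than $t$ vertices.
The size of a largest such set is the {\it $t$-component stability number}
$\alphac{t}(G)$, and the least number of such sets that partition $V(G)$ is the
{\it $t$-component chromatic number} $\chic{t}(G)$. Subsets of $t$-component
sets are again $t$-component sets, and $\chic{t}(G)\,\alphac{t}(G)\ge|V(G)|$.

We are concerned with these parameters in the random graph $\G{n}{p}$, where
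each pair from $[n]=\{1,\dots,n\}$ is an edge independently with probability
$p\in(0,1)$. Throughout,
\[
q=1-p,\qquad b=1/q,\qquad L=\log_b n,
\]
and $e(H)$ is the number of edges of a graph $H$. The abbreviation a.a.s.\
means ``with probability tending to $1$ as $n\to\infty$''.

The case $t=1$ is ordinary colouring. For fixed $p$, the formula
$\chi(\G{n}{p})\sim n/(2L)$ a.a.s.\ was conjectured by Grimmett and
McDiarmid~\cite{GrMc75} and proved by Bollob\'as~\cite{Bol88}; a different
proof is due to Matula and Ku\v{c}era~\cite{MaKu90}. Broutin and
Kang~\cite{BrKa18} found how the constant $2$ changes once $t$ has the same
order as $L$. They expressed the answer through the function
\begin{align}\label{eqn:iota}
\iota(\tau,\kappa)=\tfrac12\bigl(r(r-\tau)-\kappa(\kappa-\tau-2)\bigr),
\qquad\text{where } r=\kappa-\tau\lfloor\kappa/\tau\rfloor
\text{ and } \tau,\kappa>0.
\end{align}

We shall work instead with an average. For real $t,k>0$, write $k=it+r$ with
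$i=\lfloor k/t\rfloor$, and put
\begin{align}\label{eqn:rho}
\rho(t,k)=\frac1k\int_0^k t\left\lfloor\frac yt\right\rfloor dy
=\frac1k\left(\binom i2t^2+itr\right).
\end{align}
For integers $t$ and $k$, let $H_{t,k}$ be the complete multipartite graph with
$i$ parts of size $t$ and, if $r>0$, one part of size $r$. Then
$e(H_{t,k})=k\rho(t,k)$. The next lemma connects $\rho$ with $\iota$. It is
checked in a few lines in the appendix.

\begin{lemma}\label{lem:rho}
The function $\rho$ is continuous, and $\rho(ct,ck)=c\rho(t,k)$ for $c>0$. As a
function of $k$, it vanishes on $(0,t]$ and increases strictly to infinity on
$[t,\infty)$. Moreover, $\iota(\tau,\kappa)=\kappa(1-\rho(\tau,\kappa))$.
\end{lemma}

Hence for each $\tau>0$ the equation $\iota(\tau,\kappa)=0$ has exactly one
positive solution $\kappa=\kappa(\tau)$. It exceeds $\tau$ and is characterised
by $\rho(\tau,\kappa)=1$. Our purpose is to reprove the main theorem
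of~\cite{BrKa18}.

\begin{theorem}[Broutin and Kang {\cite[Theorem~1.3]{BrKa18}}]\label{thm:main}
Let $p\in(0,1)$ and $\tau>0$ be constants, and let $\kappa=\kappa(\tau)$. If
$t=t(n)\sim\tau\log_b n$, then a.a.s.
\[
\chic{t}(\G{n}{p})\sim\frac{n}{\kappa\log_b n}.
\]
\end{theorem}

The proof in~\cite{BrKa18}, which is the only earlier one we know of, applies
Janson's inequality to the number of $t$-component $k$-sets. Two overlapping
sets can split into components in many ways. To control this, that proof
divides the overlaps into three ranges, and the middle range needs an
optimisation with four subcases. The expectation is estimated from both sides,
separately for $\tau\le2$ and $\tau>2$, using set partition asymptotics and the
connectivity of $\G{t}{p}$.

We prescribe the splitting beforehand, by counting labelled copies of the
single graph $H_{t,k}$ in the complement of $\G{n}{p}$. The expectation is then
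an exact product, and the correlation of two copies depends only on how many
edges they share. One inequality, valid for every complete multipartite graph
(Lemma~\ref{lem:balanced}), bounds that number for all overlaps and all $\tau$
at once.

Since the resulting estimates are explicit, they also give an error term.

\begin{theorem}\label{thm:error}
Let $p\in(0,1)$ be constant, let $1\le t=t(n)=O(\log n)$, and put
$k_*=\kappa(t/L)\,L$. Then a.a.s.
\[
\alphac{t}(\G{n}{p})=k_*+O(\log\log n)
\qquad\text{and}\qquad
\chic{t}(\G{n}{p})=\frac{n}{k_*+O(\log\log n)}.
\]
\end{theorem}

\paragraph{Further remarks:}
\begin{itemize}
\itemsep0pt
\item[$\star$] We keep the outer structure of the proof in~\cite{BrKa18}. The
extremal role of the partition $t,\dots,t,r$ was identified there, and
Section~\ref{sec:exp} is a cruder form of a first moment bound from that paper.
The greedy removal of colour classes is due to Bollob\'as~\cite{Bol88}.
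\item[$\star$] Bounding the probability that a fixed graph is absent in terms
of the densities of its subgraphs goes back to Janson, {\L}uczak and
Ruci\'nski~\cite{JLR90}. Ruci\'nski~\cite{Ruc92} covered almost all vertices of
a random graph by disjoint copies of a fixed graph; see
also~\cite[Theorem~4.9]{JLR00}, and~\cite{GoMa25} for a partite version.
Section~\ref{sec:chi} runs this scheme for a graph of logarithmic order.
\item[$\star$] Balancedness is a classical notion of Erd\H{o}s and
R\'enyi~\cite{ErRe60}, and it is used for graphs of growing order
in~\cite{MNSSZ23}. Lemma~\ref{lem:balanced} may well be folklore. What we add
is the observation that it replaces the overlap analysis of~\cite{BrKa18}.
\item[$\star$] For $t\le\log\log_b n$, Theorems~1.4 and~1.5 of~\cite{BrKa18}
are more precise than Theorem~\ref{thm:error}. We do not reprove them.
\end{itemize}

\paragraph{Plan of the paper.}
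Section~\ref{sec:exp} contains the first moment bound, and
Section~\ref{sec:chi} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:error}, on which nothing else depends, proves
Theorem~\ref{thm:error}.

\section{A first moment bound for $t$-component $k$-sets}\label{sec:exp}

We need only an upper estimate, and the same one serves for all $t$ and $k$.

\begin{proposition}\label{prop:exp}
For all positive integers $n$, $t$ and $k$,
\[
\Pr\bigl(\alphac{t}(\G{n}{p})\ge k\bigr)\le\bigl(3n\,q^{\rho(t,k)}\bigr)^k.
\]
\end{proposition}

\begin{proof}
Among the partitions of a $k$-set into blocks of size at most $t$, take one
that separates the fewest pairs. It cannot have two blocks of sizes
$a\le a'<t$, since moving an element from the first to the second would lower
the number of separated pairs by $a'-a+1$. So its block sizes are the part
sizes of $H_{t,k}$, and it separates $k\rho(t,k)$ pairs.

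If $\alphac{t}(\G{n}{p})\ge k$, then some $k$-set has a partition into blocks
of size at most $t$ with no edges between blocks. A $k$-set has at most $k^k$
partitions, so this has probability at most $\binom nk k^kq^{k\rho(t,k)}$.
Finally, $\binom nk\le(3n/k)^k$.
\end{proof}

\section{The logarithmic range: $t\sim\tau\log_b n$}\label{sec:chi}

The {\it $2$-density} of a graph $H$ on $k\ge3$ vertices is
\[
\beta(H)=\frac{e(H)-1}{k-2}.
\]
The colour classes will come from the following lemma, in which copies need not
be induced.

\begin{lemma}\label{lem:copy}
Let $H$ be a complete multipartite graph with $k\ge3$ vertices and at least one
edge, and let $m\ge2k\,b^{\beta(H)}$ be an integer. The probability that the
complement of $\G{km}{p}$ contains no copy of $H$ is at most
$\exp\bigl(-m^2/(2bk^2)\bigr)$.
\end{lemma}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
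Fix $x>\tau$ and let $k=\lceil xL\rceil$. By Lemma~\ref{lem:rho},
\begin{align}\label{eqn:scale}
\rho(t,k)=L\,\rho(t/L,k/L)=(\rho(\tau,x)+o(1))L.
\end{align}

Suppose first that $x>\kappa$, so that $\rho(\tau,x)>1$. Then
$3nq^{\rho(t,k)}=n^{1-\rho(\tau,x)+o(1)}\to0$. By Proposition~\ref{prop:exp},
a.a.s.\ $\alphac{t}(\G{n}{p})\le k-1<xL$, and hence
$\chic{t}(\G{n}{p})\ge n/(xL)$.

Suppose next that $\tau<x<\kappa$, so that $\rho(\tau,x)<1$. Let $H=H_{t,k}$
and $m=\lceil n/L^3\rceil$. For large $n$ we have $k>t$, so $H$ has an edge.
Since $e(H)=k\rho(t,k)$ and $k\to\infty$, it follows from~\eqref{eqn:scale}
that $\beta(H)=(\rho(\tau,x)+o(1))L$. Thus
$2k\,b^{\beta(H)}=n^{\rho(\tau,x)+o(1)}\le m$ for large $n$, and
Lemma~\ref{lem:copy} applies.

The vertices of a copy of $H$ in the complement of $\G{n}{p}$ form a
$t$-component set, because no edge of $\G{n}{p}$ joins two different parts of
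the copy. So the probability that some set of $km$ vertices contains no
$t$-component $k$-set is at most
\[
2^n\exp\bigl(-m^2/(2bk^2)\bigr)=2^n\exp\bigl(-\Omega(n^2/L^8)\bigr)\to0.
\]
Outside this event, we can remove $t$-component $k$-sets one at a time until
fewer than $km$ vertices remain. Spending one colour on each removed set and
one on each remaining vertex gives
\begin{align}\label{eqn:greedy}
\chic{t}(\G{n}{p})\le\frac nk+km=\frac nk+O\left(\frac n{L^2}\right).
\end{align}
The right-hand side is $(1+o(1))n/(xL)$. In both cases $x$ may be taken
arbitrarily close to $\kappa$, and the theorem follows.
\end{proof}

The proof of Lemma~\ref{lem:copy} has two ingredients. The first is that
complete multipartite graphs are $2$-balanced. Here an edgeless graph counts as
complete multipartite, with a single part.

\begin{lemma}\label{lem:balanced}
If $H$ is a complete multipartite graph on $k\ge3$ vertices, then every
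$S\subseteq V(H)$ with $|S|\ge2$ satisfies
\[
e(H[S])\le1+\beta(H)(|S|-2).
\]
\end{lemma}

\begin{proof}
This is trivial for $|S|=2$, and for $|S|\ge3$ it says that
$\beta(H[S])\le\beta(H)$. Induced subgraphs of $H$ are complete multipartite,
so it suffices to prove $\beta(H-v)\le\beta(H)$ for $k\ge4$ and any vertex $v$.

Let $d$ be the degree of $v$. The $k-d$ vertices outside the neighbourhood of
$v$ form one part of $H$, so they span no edge. As $d$ is an integer,
\[
e(H)\le d(k-d)+\binom d2=d(k-2)+1-\frac{(d-1)(d-2)}2\le d(k-2)+1.
\]
Thus $d\ge\beta(H)$, and so $e(H-v)-1=\beta(H)(k-2)-d\le\beta(H)(k-3)$.
\end{proof}

The second ingredient is Janson's inequality in its textbook form.

\begin{proposition}[{\cite[Theorem~2.18(ii)]{JLR00}}]\label{prop:janson}
Let $R$ be a random subset of a finite set $\Gamma$, containing each element
independently with probability $q$. Let $(E_u)$ be a non-empty family of
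distinct non-empty subsets of $\Gamma$, and put
\[
\mu=\sum_u\Pr(E_u\subseteq R),\qquad
\overline\Delta=\sum_{(u,v):\,E_u\cap E_v\ne\emptyset}\Pr(E_u\cup E_v\subseteq R),
\]
where the second sum is over ordered pairs and includes those with $u=v$. Then
the probability that $R$ contains no $E_u$ is at most
$\exp(-\mu^2/\overline\Delta)$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
Take $V(H)=[k]$, write $\beta=\beta(H)$, and let $R$ be the set of non-edges of
$\G{km}{p}$. Split the $km$ vertices into sets $V_1,\dots,V_k$ of size $m$. For
$u\in V_1\times\dots\times V_k$, let
\[
E_u=\{u_iu_j: ij\in E(H)\}.
\]
These sets are distinct because $H$ has no isolated vertex, and any
$E_u\subseteq R$ gives a copy of $H$ in the complement. We have
$\mu=m^kq^{e(H)}$.

For $S\subseteq[k]$, at most $m^{2k-|S|}$ ordered pairs $(u,v)$ agree in
exactly the coordinates of $S$. Since the $V_i$ are disjoint, each such pair
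has $|E_u\cap E_v|=e(H[S])$. It therefore contributes at most
$q^{2e(H)-e(H[S])}$ to $\overline\Delta$, and nothing if $|S|<2$. There are at
most $k^s$ sets $S$ of size $s$, so Lemma~\ref{lem:balanced} gives
\[
\frac{\overline\Delta}{\mu^2}
\le\sum_{S\subseteq[k],\,|S|\ge2}\frac{b^{e(H[S])}}{m^{|S|}}
\le\sum_{s=2}^k\frac{k^s\,b^{1+\beta(s-2)}}{m^s}
\le\frac{bk^2}{m^2}\sum_{j\ge0}\left(\frac{k\,b^\beta}{m}\right)^j
\le\frac{2bk^2}{m^2}.
\]
Now apply Proposition~\ref{prop:janson}.
\end{proof}

\section{An additive error term: $t=O(\log n)$}\label{sec:error}

Here we repeat the argument with $k$ closer to its critical value.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
By Lemma~\ref{lem:rho}, $k_*>t$ and $\rho(t,k_*)=L$. We use three estimates.
\begin{enumerate}
\itemsep0pt
\item[(a)] For $k\ge t$ we have $(k-t)/2\le\rho(t,k)\le k-t$. The lower bound
follows from~\eqref{eqn:expand} in the appendix. The upper bound holds because
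the integrand in~\eqref{eqn:rho} vanishes on $[0,t)$ and never exceeds $k$.
Hence $t+L\le k_*\le t+2L$.
\item[(b)] For $i\ge1$ and $it\le k\le(i+1)t$ we have
$\rho(t,k)=it-\binom{i+1}2t^2/k$. Its derivative in $k$ is at least
$i/(2i+2)\ge1/4$.
\item[(c)] Every graph $H$ on $k\ge3$ vertices satisfies
$\beta(H)-\frac{e(H)}k=\frac{2e(H)-k}{k(k-2)}\le1$.
\end{enumerate}

Let $k'=\lceil k_*+4\log_b6\rceil$. By (b), $\rho(t,k')\ge L+\log_b6$, so
Proposition~\ref{prop:exp} gives
$\Pr(\alphac{t}(\G{n}{p})\ge k')\le2^{-k'}\to0$.

Let $k=\lfloor k_*-20\log_bL\rfloor$, $H=H_{t,k}$ and $m=\lceil n/L^3\rceil$,
with $n$ large. By (a), $k>t$ and $k=\Theta(L)$. By (b) and (c),
$\beta(H)\le L-5\log_bL+1$, so $2k\,b^{\beta(H)}\le2bkn/L^5\le m$. Thus
Lemma~\ref{lem:copy} applies, and~\eqref{eqn:greedy} holds a.a.s.\ exactly as
before. Altogether, a.a.s.
\[
k-O(1)\le\frac{n}{\chic{t}(\G{n}{p})}\le\alphac{t}(\G{n}{p})<k',
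\]
and both ends are $k_*+O(\log\log n)$.
\end{proof}

\appendix

\section{Properties of the function $\rho$}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Continuity and scaling follow from
$\rho(t,k)=(t^2/k)\int_0^{k/t}\lfloor z\rfloor\,dz$. The function
$y\mapsto t\lfloor y/t\rfloor$ is non-decreasing and unbounded, and it vanishes
exactly on $[0,t)$. So its mean $\rho(t,k)$ over $[0,k]$ is zero for $k\le t$
and tends to infinity with $k$. For $k\ge t$ the mean is less than every later
value of the function, so it increases strictly. Finally, expanding with
$k=it+r$ shows that
\begin{align}\label{eqn:expand}
k\rho(t,k)=\binom i2t^2+itr=\tfrac12\bigl(k(k-t)+r(t-r)\bigr).
\end{align}
Taking $(t,k)=(\tau,\kappa)$ and comparing with~\eqref{eqn:iota} gives
$\iota(\tau,\kappa)=\kappa-\kappa\rho(\tau,\kappa)$.
\end{proof}

\end{document}
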